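\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}


\begin{document}

\title[Degree bounds for the non-properness set]{A short proof of the degree bounds for the non-properness set of a polynomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelonek and Laso\'n proved that the non-properness set $S_f$ of a generically finite polynomial map $f:\C^n\to\C^m$ of degree $d$ is covered by parametric curves of degree at most $d-1$. We give a short proof. It rests on the remark that $f$ has degree less than $d$ on every line parallel to a direction in which preimages escape to infinity.

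We prove their real theorem in a few lines as well, with no resolution of singularities and with the bound $d_1d_2$ in place of $2d_1d_2$. Their result on fixed points of real unipotent groups also gets a direct proof.

As by-products, the bound $d-1$ holds in every characteristic, and over $\C$ and $\R$ the optimal bound is $\lfloor d/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\C$ or $\R$, let $X\subset\K^n$ be a closed set, and let $f:X\to\K^m$ be a polynomial map.

\begin{definition}
The \emph{non-properness set} $S_f$ consists of the points $y\in\K^m$ that have no open neighborhood $U$ for which $f:f^{-1}(U)\to U$ is proper.
\end{definition}

The study of this set was started by Jelonek \cite{jel93}. He showed that it is covered by polynomial images of a line when $f$ is generically finite and $X$ is either $\R^n$ \cite{jel02} or a complex variety covered in the same way \cite{jel10}. Jelonek and Laso\'n bounded the degrees of these curves. Their main result is the following.

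\begin{theorem}[Theorem 3.2 in \cite{jl}]\label{main}
If $f:\C^n\to\C^m$ is a generically finite polynomial map of degree $d$, then every point of $S_f$ lies on a parametric curve of degree at most $d-1$ contained in $S_f$.
\end{theorem}

Our first goal is a simpler proof of Theorem \ref{main}. The proof in \cite{jl}, the only one we know of, starts from points $x_k\to\infty$ with $f(x_k)\to y$ and joins them by lines to a point chosen outside $f^{-1}(S_f)$. The images of the lines, suitably reparametrized, converge to a curve of degree at most $d$. A second argument, by contradiction and Rouch\'e's theorem, then rules out degree $d$.

We keep from \cite{jl} the idea of passing to a limit of reparametrized curves (Lemma \ref{limit}), but we use the lines $x_k+tv$, where $v=\lim x_k/|x_k|$. The leading form of $f$ vanishes at $v$, so the images have degree at most $d-1$ from the start. The auxiliary point and the whole second argument disappear. Parallel lines occur in \cite[Theorem 3.4]{jl}, but there the direction is fixed in advance and no drop of degree is obtained. Limit directions were used by Truong \cite{tru} for the real maps $x+(Ax)^3$, whose non-properness sets he showed to be covered by lines.

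Our second goal is the real theorem \cite[Theorem 4.11]{jl}, which we obtain in a stronger form (Theorem \ref{realmult}):
\smallskip
\newline
\emph{If $X\subset\R^n$ is covered by parametric curves of degree at most $d_1$, and $f$ is generically finite of degree $d_2$, then $S_f$ is covered by parametric curves of degree at most $d_1d_2$.}
\smallskip

The proof in \cite{jl} gives $2d_1d_2$. It uses curve selection, complexification, two resolutions of indeterminacy, trees of divisors and L\"uroth's theorem. We replace all of these by Lagrange interpolation (Lemma \ref{inside}).

Our third goal is the real version of Bia\l ynicki-Birula's theorem \cite{bial} found in \cite[Section 5]{jl}. We derive it in Section \ref{appl} from Lemma \ref{limit}, without using $S_f$.

The new choice of lines has two further consequences, on which the proofs above do not depend. It leads to the optimal bound $\lfloor d/2\rfloor$ (Theorem \ref{half}). It also gives the bound $d-1$ in positive characteristic (Theorem \ref{anychar}), which was conjectured in \cite{jl2}.

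\section{Preliminaries}\label{prel}

Until Section \ref{poschar}, $\K$ is $\C$ or $\R$ and the topology is Euclidean. The degree of a polynomial map is the largest degree of its components. Convergence of polynomial maps of bounded degree means convergence of coefficients.

\begin{definition}
A \emph{parametric curve of degree at most $e$} is the image of a non-constant polynomial map $\K\to\K^m$ of degree at most $e$. A set is \emph{covered} by such curves if it is a (possibly empty) union of them. It is \emph{$\K$-uniruled} if this holds for some $e$.
\end{definition}

We call $f:X\to\K^m$ \emph{generically finite} if the points lying in finite fibers are dense in $X$. For complex varieties and for $\R^n$ this follows from the usual algebraic condition. For other real sets see Example \ref{umbrella}.

The set $S_f$ is closed by definition. Since $X$ is closed, $y\notin S_f$ exactly when some ball around $y$ has bounded preimage. Thus $y\in S_f$ if and only if there is a sequence $x_k\in X$ with
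\begin{equation}\label{seq}
|x_k|\to\infty,\qquad f(x_k)\to y.
\end{equation}
If $f$ is generically finite, we can move the points $x_k$ slightly so that each lies in a finite fiber. Then $f$ is non-constant on every parametric curve in $X$ through $x_k$.

The first lemma is the compactness argument of \cite{jl}.

\begin{lemma}\label{limit}
Let $p_k:\K\to\K^m$ be non-constant polynomial maps of degree at most $e$ with $p_k(0)\to y$. There are $\lambda_k>0$ such that a subsequence of $p_k(\lambda_kt)$ converges to a non-constant polynomial map $l$ with $\deg l\le e$ and $l(0)=y$.
\end{lemma}

\begin{proof}
Write $p_k(t)=\sum_i c_{k,i}t^i$ and choose $\lambda_k$ with $\max_{i\ge1}|c_{k,i}|\lambda_k^i=1$. The coefficients of $p_k(\lambda_kt)$ are bounded, so a subsequence converges. In the limit, some positive power of $t$ has a coefficient of norm $1$.
\end{proof}

\begin{lemma}\label{inside}
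Let $\gamma_k:\K\to X$ be polynomial maps of degree at most $D$ with $|\gamma_k(0)|\to\infty$. If $f\circ\gamma_k$ converges to $l$, then $l(\K)\subset S_f$.
\end{lemma}

\begin{proof}
Otherwise the open set $\{t:l(t)\notin S_f\}$ is non-empty, so it contains distinct points $t_0,\dots,t_D$. By criterion (\ref{seq}), each sequence $(\gamma_k(t_j))_k$ is bounded. Lagrange interpolation gives $\gamma_k(0)=\sum_j\alpha_j\gamma_k(t_j)$ with $\alpha_j$ independent of $k$. Hence $\gamma_k(0)$ is bounded, a contradiction.
\end{proof}

\section{The complex field case}\label{complex}

Here $\K=\C$. For a map $f:\C^n\to\C^m$ of degree $d$ we write $f=F_0+\dots+F_d$, where $F_j:\C^n\to\C^m$ is homogeneous of degree $j$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in S_f$, and take points $x_k$ in finite fibers satisfying (\ref{seq}). After passing to a subsequence, $x_k/|x_k|$ tends to a unit vector $v$, and
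$$F_d(v)=\lim_{k\to\infty}\frac{f(x_k)}{|x_k|^d}=0.$$
But $F_d(v)$ is the coefficient of $t^d$ in the non-constant map $p_k(t)=f(x_k+tv)$. So $\deg p_k\le d-1$. By Lemma \ref{limit}, a subsequence of $f(x_k+\lambda_ktv)$ converges to a non-constant $l$ with $\deg l\le d-1$ and $l(0)=y$. By Lemma \ref{inside}, applied to $\gamma_k(t)=x_k+\lambda_ktv$, we have $l(\C)\subset S_f$.
\end{proof}

The rest of this section concerns optimality. In \cite{jl} the bound is shown to be best possible by means of a quadratic map. Here is an example in each degree, which attains $d-1$ when $d=2$.

\begin{example}\label{sharp}
Let $d\ge2$ and $r=\lfloor d/2\rfloor$. The map $f(a,b)=(ab,(ab)^r+a^d)$ has degree $d$. If $f(a,b)=(y_1,y_2)$, then $a^d=y_2-y_1^r$ and $ab=y_1$. So over the complement of the curve $y_2=y_1^r$ the map is proper and has finite fibers. Since $f(1/k,kt)\to(t,t^r)$, this curve equals $S_f$. A non-constant polynomial map into it has the form $(g,g^r)$, so its degree is at least $r$.
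\end{example}

By comparing our lines with those of \cite{jl} we now show that this example is extremal for every $d$. Let $\|q\|$ denote the largest norm of a coefficient of $q$.

\begin{lemma}\label{zero}
Let $q_k:\C\to\C^m$ be polynomial maps of degree at most $d$ with $\|q_k\|\to\infty$ and $q_k/\|q_k\|\to q$. Suppose that for some $c\in\C$ and $\mu_k>0$ the maps $q_k(c+\mu_kt)$ converge to a map of degree $r\ge1$. Then $q$ vanishes at $c$ to order at least $r$.
\end{lemma}

\begin{proof}
Write $q_k(c+u)=\sum_j a_{k,j}u^j$. The numbers $\max_j|a_{k,j}|$ and $\|q_k\|$ are comparable, since both are given by norms on one finite-dimensional space. The vectors $a_{k,j}\mu_k^j$ are bounded and $\|q_k\|\to\infty$, so $\mu_k\to0$. As $a_{k,r}\mu_k^r$ has a non-zero limit, for $j<r$ we get $|a_{k,j}|=O(\mu_k^{r-j}|a_{k,r}|)=o(\|q_k\|)$.
\end{proof}

\begin{theorem}\label{half}
In Theorem \ref{main} one can replace $d-1$ by $\lfloor d/2\rfloor$.
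\end{theorem}

\begin{proof}
Take $y$, $x_k$ and $v$ as in the proof of Theorem \ref{main}, and put $e=\max_x\deg_tf(x+tv)\ge1$. That proof gives a curve in $S_f$ through $y$ of degree at most $e$. It suffices to find another one of degree at most $d-e$.

A translation of $\C^n$ does not change $v$, so we may assume that $\deg_t f(tv)=e$. Then $F_e(v)\ne0$. Put $q_k(u)=f(ux_k)$. We have $\|q_k\|\ge|F_e(x_k)|\to\infty$, and we may assume that $q_k/\|q_k\|\to q\neq0$. Apply Lemmas \ref{limit} and \ref{inside} to the lines $(1+t)x_k$. Along a subsequence,
$$q_k(1+\lambda_kt)\to l(t)\qquad\text{and}\qquad q_k(t/|x_k|)\to f(tv),$$
where $l$ is non-constant, $l(0)=y$ and $l(\C)\subset S_f$. By Lemma \ref{zero}, $q$ vanishes to order at least $\deg l$ at $1$ and to order at least $e$ at $0$. Hence $\deg l+e\le\deg q\le d$.
\end{proof}

In particular, the parabolas in \cite[Corollary 3.3]{jl} are not needed.

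\begin{corollary}
The non-properness set of a generically finite cubic map $\C^n\to\C^m$ is a union of lines.
\end{corollary}

\section{The real field case}

Now $\K=\R$. The lemmas of Section \ref{prel} hold over both fields, and the arguments of Section \ref{complex} remain valid word for word with $\R$ in place of $\C$. This gives \cite[Theorem 4.4]{jl} together with its optimal form.

\begin{theorem}
If $f:\R^n\to\R^m$ is a generically finite polynomial map of degree $d$, then $S_f$ is covered by parametric curves of degree at most $\lfloor d/2\rfloor\le d-1$.
\end{theorem}

For a general source we use the curves that cover it.

\begin{theorem}\label{realmult}
Let $X\subset\R^n$ be a closed set covered by parametric curves of degree at most $d_1$. If $f:X\to\R^m$ is a generically finite polynomial map of degree $d_2$, then $S_f$ is covered by parametric curves of degree at most $d_1d_2$.
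\end{theorem}

\begin{proof}
Let $y\in S_f$, and take points $x_k$ in finite fibers satisfying (\ref{seq}). Choose non-constant polynomial maps $\gamma_k:\R\to X$ of degree at most $d_1$ with $\gamma_k(0)=x_k$. The maps $f\circ\gamma_k$ are non-constant, of degree at most $d_1d_2$. By Lemma \ref{limit}, a subsequence of $f(\gamma_k(\lambda_kt))$ converges to a non-constant $l$ with $\deg l\le d_1d_2$ and $l(0)=y$. By Lemma \ref{inside}, $l(\R)\subset S_f$.
\end{proof}

\begin{remark}
Over $\C$ the same proof gives \cite[Theorem 3.6]{jl}. If $X=\K\times W$, the choice $\gamma_k(t)=x_k+(t,0)$ bounds the degree of $l$ by the degree of $f$ in the first variable. This gives \cite[Theorems 3.4 and 4.5]{jl}.
\end{remark}

The proofs in \cite{jl} use generic finiteness in the form that the union of the infinite fibers is nowhere dense. Over $\R$ this must be read in the Euclidean topology, as we have done. With the Zariski topology no bound at all would hold.

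\begin{example}\label{umbrella}
The Cartan umbrella $X=\{(a,b,c)\in\R^3:c(a^2+b^2)=a^3\}$ is an irreducible cone, hence a union of lines. Off the $c$-axis the map $f(a,b,c)=(a,b)$ is injective on $X$, and $|c|\le|a|$. The axis lies in $X$ and is sent to the origin. So $S_f$ is a single point.
\end{example}

\section{An application to real unipotent groups}\label{appl}

We now prove the results of \cite[Section 5]{jl}. Reparametrizing unipotent orbits near a fixed point, as we do below, is a familiar device in homogeneous dynamics; see Dani and Margulis \cite{dm}.

\begin{theorem}\label{fix}
If a real connected unipotent group $G$ acts polynomially on an $\R$-uniruled algebraic set $X\subset\R^n$, then the set $\Fix(G)$ of fixed points is $\R$-uniruled.
\end{theorem}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_r$ of the nilpotent Lie algebra of $G$ whose initial segments span ideals. Let $1=G_0\subset\dots\subset G_r=G$ be the corresponding connected normal subgroups. The group $\exp(\R\xi_i)$ acts polynomially on the algebraic set $\Fix(G_{i-1})$, with fixed set $\Fix(G_i)$. By induction it suffices to treat $G=(\R,+)$.

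Let $\phi(t,x)$ be the action, let $d=\deg_t\phi$, and let $X$ be covered by parametric curves of degree at most $D$. We find a curve of degree at most $\max(d,D)$ in $\Fix(G)$ through a given fixed point $a$. If $a$ is interior to $\Fix(G)$ in $X$, take a non-constant $\gamma:\R\to X$ of degree at most $D$ with $\gamma(0)=a$. The polynomial identity $\phi(s,\gamma(t))=\gamma(t)$ holds for small $t$, hence for all $t$.

Otherwise there are non-fixed points $x_k\to a$. By Lemma \ref{limit} we may assume that $l_k(t)=\phi(\lambda_kt,x_k)$ converges to a non-constant $l:\R\to X$ with $\deg l\le d$ and $l(0)=a$. We have $\lambda_k\to\infty$, because a finite limit point $\lambda$ would give $l(t)=\phi(\lambda t,a)=a$. Therefore, for all $s$ and $t$,
\[\phi(s,l(t))=\lim_{k\to\infty}l_k(t+s/\lambda_k)=l(t).\qedhere\]
\end{proof}

\begin{corollary}
Suppose that a real connected unipotent group $G$ acts polynomially on an algebraic set $X\subset\R^n$, and that $\Fix(G)$ is nowhere dense in $X$. Then $\Fix(G)$ is $\R$-uniruled, and so has no isolated points. This applies to every non-trivial polynomial action of $G$ on a connected smooth $X$.
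\end{corollary}

\begin{proof}
A non-fixed point is moved by some $\exp(\R\xi_i)$, so it lies on a parametric curve in $X$ whose degree is bounded independently of the point. Such points are dense and $X$ is closed, so $X$ is $\R$-uniruled by Lemma \ref{limit}. Now use Theorem \ref{fix}. A connected smooth $X$ is a connected analytic manifold, so its proper algebraic subsets are nowhere dense.
\end{proof}

\section{The case of arbitrary characteristic}\label{poschar}

Let $\K$ be any algebraically closed field, and let $f:\K^n\to\K^m$ be generically finite. Now $S_f$ is the Zariski closed set of points with no Zariski neighborhood over which $f$ is finite. Let $\Gamma$ be the graph of $f$, and let $\overline\Gamma$ be its closure in $\p^n\times\K^m$. We use two standard facts. First, $S_f$ is the projection of $\overline\Gamma\setminus\Gamma$ to $\K^m$ (see \cite[Proposition 2.1]{jl2}). Second, any two points of an irreducible variety lie on an irreducible curve in it \cite[Section 6]{mum}.

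The following is \cite[Conjecture 3.1]{jl2}; that paper proves the bound $d$. We repeat the proof of Theorem \ref{main} with a formal arc in place of the sequence.

\begin{theorem}\label{anychar}
Theorem \ref{main} holds over every algebraically closed field.
\end{theorem}

\begin{proof}
Put $R=\K[[s]]$ and $L=\K((s))$. If $x\in L^n\setminus R^n$ and $f(x)\in R^m$, then the arc $((1:x),f(x))$ specializes at $s=0$ to a point of $\overline\Gamma\setminus\Gamma$. Hence
\begin{equation}\label{arc}
x\in L^n\setminus R^n,\ f(x)\in R^m\quad\Longrightarrow\quad f(x)|_{s=0}\in S_f.
\end{equation}

Let $y\in S_f$ and $z=((0:v),y)\in\overline\Gamma$. The homogenized equations of $\Gamma$, evaluated at $z$, give $F_d(v)=0$. So there are polynomial maps $c_i:\K^n\to\K^m$ with
$$f(w+tv)=f(w)+\sum_{i=1}^{d-1}c_i(w)t^i.$$
Take a point $a$ in a finite fiber; then some $c_i(a)$ is non-zero. Join $z$ to $(a,f(a))$ by an irreducible curve in $\overline\Gamma$. A branch of this curve at $z$ gives $x\in L^n\setminus R^n$ with $f(x)\in R^m$ and $f(x)|_{s=0}=y$. The branch embeds the function field of the curve in $L$, so some $c_i(x)$ is non-zero.

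Let $\ord$ denote the least order in $s$ of a component. After substituting $s^{d!}$ for $s$, there is an integer $\rho$ with $\min_i(\ord c_i(x)+i\rho)=0$. Then $f(x+s^\rho tv)$ lies in $R[t]^m$, and its value at $s=0$ is a non-constant map $l$ with $\deg l\le d-1$ and $l(0)=y$. Since $x\notin R^n$, we have $x+s^\rho tv\in R^n$ for at most one $t\in\K$. For all other $t$, (\ref{arc}) gives $l(t)\in S_f$. As $S_f$ is closed, $l(\K)\subset S_f$.
\end{proof}

\end{document}
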